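\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PW}[1]{\mathsf{PW}\langle #1\rangle}
\newcommand{\ip}[1]{\langle #1\rangle}
\title{The Approximability of Possible Winners in Spatial Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In partial spatial voting, $m$ candidates have known positions in $\R^d$ and each voter lies somewhere in a given box. A candidate is a possible winner if its best achievable margin is nonnegative. We determine, in every fixed dimension, the exponent of the error with which this margin can be computed efficiently. For $d\ge2$ we give a polynomial-time algorithm with an additive error of $O(m^{1/2-1/(2d)})$ votes, for every positional scoring rule and for approval voting, however many voters there are. On the line, the error for scoring rules is less than one vote. The exponent is optimal for every $d$: under Borda and under approval voting, it is NP-hard to distinguish a possible winner from a candidate who always loses by more than $m^{1/2-1/(2d)-\varepsilon}$ votes. Both bounds come from a connection between uncertain voters and geometric discrepancy.
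\end{abstract}

\section{Introduction}
Spatial models describe an election by points in $\R^d$, with one coordinate per issue and with voters favoring nearby candidates~\cite{EH}. Platforms are usually public, while the views of a voter can only be estimated. Imber, Israel, Brill, Shachnai and Kimelfeld~\cite{IIBSK} therefore let each voter range over a box. They studied the problem $\PW{d}$ of deciding whether a given candidate wins for some placement of the voters.

The question behind their work is how much low-dimensional geometry helps in reasoning about incomplete preferences. The published answers concern exact computation and go rule by rule. For instance, $\PW{1}$ is tractable for two-valued rules, but $\PW{2}$ is NP-complete for $3$-approval. They leave most rules untreated, among them Borda, whose one-dimensional case is singled out as open in~\cite{IIBSK}. They also do not distinguish the plane from higher dimensions, or say whether the difficulty is confined to near-ties.

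We give a quantitative answer that covers all scoring rules and all fixed dimensions. The \emph{margin} of a candidate is its score minus that of its strongest rival. We measure it in \emph{votes}, where one vote is the difference between the top and bottom scores on a ballot. We ask how closely the best achievable margin can be approximated in polynomial time. The answer is governed by the exponent
\[
\alpha=\frac12-\frac1{2d},
\]
which is $0$ on the line, $1/4$ in the plane and $1/3$ in three dimensions.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Rule & Dimension & Achievable error & NP-hard error\\
\midrule
Scoring rules & $d=1$ & $<1$, all rules [Thm.~\ref{thm:line}] & $m^{-\varepsilon}$, Borda [Thm.~\ref{thm:borda}]\\
 & $d\ge2$ & $O(m^{\alpha})$, all rules [Thm.~\ref{thm:alg}] & $m^{\alpha-\varepsilon}$, Borda [Thm.~\ref{thm:borda}]\\
\addlinespace
Approval voting & $d=1$ & $O(\log m)$ [Thm.~\ref{thm:alg}] & $<1$~\cite{IIBSK}\\
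 & $d\ge2$ & $O(m^{\alpha})$ [Thm.~\ref{thm:alg}] & $m^{\alpha-\varepsilon}$ [Thm.~\ref{thm:av}]\\
\bottomrule
\end{tabular}
\caption{Additive error, in votes, for the best achievable margin. Here $\alpha=\frac12-\frac1{2d}$, and $\varepsilon>0$ is any constant.}\label{tab}
\end{table}

Table~\ref{tab} lists the results. For $d\ge2$, one algorithm decides $\PW{d}$ under every scoring rule unless the best margin is within $O(m^\alpha)$ votes of zero. The width of this band does not depend on the size of the electorate. Unless $\mathrm P=\mathrm{NP}$, the band cannot be narrowed by any polynomial factor, already for Borda. Thus each additional issue makes the problem polynomially harder to approximate. The case $d=1$ of the lower bound implies that $\PW{1}$ is NP-complete for Borda.

\paragraph{Related work.}
Possible winners were introduced for partial orders~\cite{KL}, where the pure scoring rules have been classified~\cite{BD,XC,BR}. In the spatial model, Shachnai, Shavitt and Wiese~\cite{SSW} extended the tractable cases of~\cite{IIBSK} on the line to rules with a constant number of nonzero scores. They also gave algorithms that are fixed-parameter tractable in $m$, and studied weighted voters. Springham et al.~\cite{SEKP} consider multiwinner elections with incomplete spatial information. We know of no earlier approximation bounds for $\PW{d}$. For unrestricted preferences, linear programs have been rounded to approximate manipulation~\cite{KHH} and shift bribery~\cite{FMS}.

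The exponent $\alpha$ is that of the discrepancy of halfspaces. The upper bound there is due to Matou\v{s}ek~\cite{M95}, whose chaining argument we adapt, and the lower bound to Alexander~\cite{A} (see also~\cite{CMS}). Charikar, Newman and Nikolov~\cite{CNN} proved tight hardness results for the discrepancy of abstract set systems, including systems with a bounded shatter function. We borrow their idea of amplifying violated constraints through a system of high discrepancy. In our setting, both the constraints and the amplification must be produced by Euclidean distances in the same $d$ dimensions, and voters move continuously instead of making binary choices. Our constructions address these two obstacles.

\section{Preliminaries}
The dimension $d$ is fixed, and hidden constants depend only on $d$. We write $[q]=\{1,\dots,q\}$, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Partial Spatial Profiles}
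An instance consists of a set $C\subset\R^d$ of $m\ge2$ candidates, a designated candidate $c^*$, and closed axis-parallel boxes $P_1,\dots,P_n$, one per voter. All data are rational. A \emph{completion} $\mathbf T$ places each voter at a point of its box.

A \emph{positional scoring rule} is given by polynomial-time computable integers $s_m(1)\ge\dots\ge s_m(m)$ with $s_m(1)>s_m(m)$. Each voter ranks the candidates by increasing distance and gives $s_m(r)$ \emph{points} to the one in position $r$. \emph{Borda} has $s_m(r)=m-r$. As in~\cite{SSW}, ties in distance are broken by one order that is common to all voters. (Our lower bounds hold for any tie-breaking. Voter-specific orders are discussed after Lemma~\ref{lem:pack}.) In \emph{approval voting} (AV), each voter has a radius and gives one point to every candidate within that distance.

\subsection{Ballots and Margins}
A \emph{ballot} is the function $b\colon C\to[0,1]$ that records a voter's scores in votes. For a scoring rule, the candidate in position $r$ gets $(s_m(r)-s_m(m))/(s_m(1)-s_m(m))$. For AV, $b$ is the indicator of the approval set. A \emph{top set} is an approval set, or the set of the first $r$ candidates in the ranking from some point. Every ballot is a rational convex combination of indicators of top sets. For a scoring rule, the first $r$ candidates have weight $(s_m(r)-s_m(r+1))/(s_m(1)-s_m(m))$.

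Let $s(\mathbf T,c)$ be the sum of the ballots at $c$. The \emph{margin} of $\mathbf T$ is $s(\mathbf T,c^*)-\max_{c\ne c^*}s(\mathbf T,c)$, and $\opt$ is the largest margin of a completion. So $\PW{d}$ asks whether $\opt\ge0$. An algorithm has \emph{error} $E$ if it returns the ballots of a completion with margin at least $\opt-E$.

For fixed $k$, any $t$ polynomials of degree at most two realize $O(t^k)$ sign vectors on $\R^k$, and these can be listed in polynomial time~\cite{BPR}. The ballot at a point $x$, and whether $x\in P_j$, are determined by the signs of $O(m^2)$ such polynomials in $x$. Hence the set $B_j$ of possible ballots of voter $j$ can be listed in polynomial time.

\section{Approximating the Best Margin}
Both of our algorithms start from the following linear program. It has a variable $z_{j,b}\ge0$ for every voter $j$ and ballot $b\in B_j$. With $s(z,c)=\sum_{j,b}z_{j,b}\,b(c)$, it reads
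\begin{equation}\label{eq:lp}
\max\ \mu\quad\text{subject to}\quad \sum_{b\in B_j}z_{j,b}=1\ \ (j\in[n]),\qquad s(z,c^*)-s(z,c)\ge\mu\ \ (c\ne c^*).
\end{equation}
Its value is at least $\opt$. It therefore suffices to round an optimal solution with little change to the scores.

\subsection{One Dimension}
\begin{theorem}\label{thm:line}
For $d=1$ and every positional scoring rule, a completion with margin greater than $\opt-1$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Cut the line at all midpoints of candidate pairs and at all endpoints of the $P_j$. This gives polynomially many cells (points and open intervals), which we number from left to right. The ballot is constant on each cell. Take an optimal solution $z$ of~\eqref{eq:lp}, and put the weight $z_{j,b}$ on a cell inside $P_j$ whose ballot is $b$. Let $X_i$ be the weight of the first $i$ cells.

We use the standard rounding of prefix sums. For $\theta\in[0,1)$, give cell $i$ exactly $\lfloor X_i+\theta\rfloor-\lfloor X_{i-1}+\theta\rfloor$ slots, so that there are $n$ slots in total. If a range of consecutive cells has weight $X$, then it has $\lfloor X\rfloor$ or $\lceil X\rceil$ slots, and $X$ slots on average over $\theta$. At most $\lfloor X\rfloor$ voters have their entire interval in this range. A union of voter intervals splits into maximal ranges, so Hall's condition holds. We can thus match the voters to slots in their intervals and obtain a completion $\mathbf T_\theta$.

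The rank of a candidate $c$ never improves as a voter moves away from $c$ in either direction. Hence, for each $r$, the cells where $c$ is among the first $r$ candidates form a range. The score of $c$ is a convex combination of the numbers of slots in these ranges. Consequently $|s(\mathbf T_\theta,c)-s(z,c)|<1$, and the average of $s(\mathbf T_\theta,c)$ is $s(z,c)$. There are polynomially many different slot vectors, so we can find $\theta$ with $s(\mathbf T_\theta,c^*)\ge s(z,c^*)$. The margin of this completion exceeds $\opt-1$.
\end{proof}

Margins under two-valued rules are integers, so for these rules the algorithm is exact. This recovers the tractability result for two-valued rules in~\cite{IIBSK}.

\subsection{Any Fixed Dimension}
\begin{theorem}\label{thm:alg}
For every positional scoring rule and for AV, there is a deterministic polynomial-time algorithm with error $O(m^{\alpha})$ if $d\ge2$, and with error $O(\log m)$ if $d=1$.
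\end{theorem}

The geometry enters through one fact: only a few candidates can be treated very differently from one another. A set \emph{separates} two candidates if it contains exactly one of them.

\begin{lemma}\label{lem:pack}
Let $\pi$ be a distribution on top sets with rational probabilities, and let $0<\eta\le1$. If every two members of $C'\subseteq C$ are separated with probability greater than $\eta$, then $|C'|=O(\eta^{-d})$.
\end{lemma}
\begin{proof}
For $d=1$, a top set consists of consecutive candidates. It separates at most two pairs that are adjacent in $C'$, so $|C'|\le1+2/\eta$.

For $d\ge2$ we use Haussler's packing lemma~\cite{H}, in the form of~\cite[Lemma~5.14]{M99}. If a family of subsets of a finite set $X$ has $O(t^d)$ traces on any $t$ elements, and its members differ pairwise in more than $\eta|X|$ elements, then it has $O(\eta^{-d})$ members. Let $X$ consist of top sets, repeated in proportion to $\pi$, and identify a candidate with the elements of $X$ that contain it. We must show that $t$ top sets split $C$ into $O(t^d)$ classes.

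Each top set has a bounding sphere. It consists of the candidates strictly inside, together with a prefix, in the tie-breaking order, of those on the sphere. Group the candidates by their sign vectors with respect to the $t$ spheres. There are $O(t^d)$ groups, and a group that lies on $k$ spheres splits into at most $k+1$ classes. Only $O(t^{d-1})$ groups lie on any one sphere, since stereographic projection turns the signs on that sphere into signs of quadratic polynomials on $\R^{d-1}$. Summing over the spheres gives $O(t^d)$ classes.
\end{proof}

If no $d+2$ candidates lie on a sphere, then only $O(t)$ candidates lie on the $t$ spheres. In that case Lemma~\ref{lem:pack}, and with it Theorem~\ref{thm:alg}, also holds for voter-specific tie-breaking.

We next balance pairs of ballots. We use the deterministic version of the Lovett--Meka theorem~\cite{LM} due to Levy, Ramadas and Rothvoss.

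\begin{lemma}[\cite{LRR}]\label{lem:lrr}
Let $x\in[-1,1]^k$, and let finitely many vectors $v\in\R^k$ have parameters $\lambda_v\ge0$ with $\sum_v e^{-\lambda_v^2/16}\le k/32$. In polynomial time one can find $x'\in[-1,1]^k$ with at least $k/2$ coordinates in $\{-1,1\}$ and $\ip{v,x'-x}\le O(\lambda_v\|v\|)$ for all $v$.
\end{lemma}

\begin{lemma}\label{lem:bal}
Given at most $m$ pairs $(b_i,b_i')$ of ballots, one can find in polynomial time signs $x_i\in\{-1,1\}$ with $|\sum_i x_i(b_i(c)-b_i'(c))|\le E$ for all $c\in C$. Here $E=O(m^\alpha)$ if $d\ge2$, and $E=O(\log m)$ if $d=1$.
\end{lemma}
\begin{proof}
We start from $x=0$ and work in rounds. Suppose that $k$ coordinates of $x$ are not yet in $\{-1,1\}$. We show how to fix half of them while changing each sum by $O(k^\alpha)$. Adding up the rounds then gives the lemma.

Let $a_c\in[-1,1]^k$ list the values $b_i(c)-b_i'(c)$ on the unfixed coordinates. Let $\pi$ pick one of the $2k$ ballots uniformly, and then pick a top set from its convex decomposition. Then
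\[
\|a_c-a_{c'}\|^2\le2\|a_c-a_{c'}\|_1\le 4k\cdot\pi(\text{$c$ and $c'$ are separated}).
\]
For $0\le i\le\ell=\lceil\log_2 2k\rceil$, greedily choose a maximal set $N_i$ of vectors $a_c$ with pairwise distances greater than $2^{-i}\sqrt k$. By Lemma~\ref{lem:pack}, $|N_i|\le A4^{di}$ for a constant $A$. Let $V_0=N_0$. For $i\ge1$, let $V_i$ contain, for each member of $N_i$, its difference from a nearest member of $N_{i-1}$. Vectors in $V_i$ have norm at most $2^{1-i}\sqrt k$. Every $a_c$ is a sum of one vector from each $V_i$ and a remainder of norm at most $1/(2\sqrt k)$.

If $k<192A$, round the remaining coordinates arbitrarily. Otherwise let $i_0\ge0$ be the largest integer with $192A\,4^{di_0}\le k$. Choose a constant $\Lambda$ with $\sum_{t\ge1}4^{dt}e^{-\Lambda^2t^2/16}\le1$. Give each vector of $V_i$, and its negative, the parameter $\Lambda\max(i-i_0,0)$. The sum in Lemma~\ref{lem:lrr} is then at most
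\[
2A\Big(\sum_{0\le i\le i_0}4^{di}+4^{di_0}\Big)\le6A\,4^{di_0}\le k/32 .
\]
Apply that lemma to the unfixed coordinates. Since $\|x'-x\|\le2\sqrt k$, the remainder contributes at most $1$, and
\[
|\ip{a_c,x'-x}|\le1+\sum_{i>i_0}O\big((i-i_0)2^{-i}\sqrt k\big)=O\big(1+2^{-i_0}\sqrt k\big)=O(k^\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute an optimal vertex of~\eqref{eq:lp}. At most $n+m$ variables $z_{j,b}$ are positive. Every voter has a positive variable, and a voter with a fractional variable has at least two. So at most $2m$ variables are fractional. Let $\ell=\lceil\log_2 2m\rceil$. Round these variables up or down to multiples of $2^{-\ell}$, keeping each voter's total equal to $1$. Each score changes by at most $1$.

We now remove one binary digit at a time, as in~\cite{LSV}. For $g=\ell,\dots,1$, suppose that all variables are multiples of $2^{-g}$. Each voter has an even number of variables that are odd multiples, and we pair these up within the voter. This gives at most $m$ pairs $(b_i,b_i')$. Take signs $x_i$ from Lemma~\ref{lem:bal}. Add $2^{-g}x_i$ to the variable of $b_i$ and subtract the same amount from that of $b_i'$. All variables stay in $[0,1]$ and become multiples of $2^{1-g}$. Each voter's total is preserved, and each score changes by at most $2^{-g}E$.

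In the end every voter has a single ballot, and each score has changed by at most $E+1$. The margin is therefore at least $\opt-2E-2$.
\end{proof}

\section{Hardness of Approximation}
We now show that the exponent $\alpha$ cannot be improved.

\begin{theorem}\label{thm:borda}
Fix $d\ge1$ and $\varepsilon>0$. Under Borda, it is NP-hard to distinguish $\opt\ge0$ from $\opt<-m^{\alpha-\varepsilon}$, even if the voters are uncertain only about the first issue. In particular, $\PW{d}$ is NP-complete for Borda for every $d\ge1$.
\end{theorem}

The reduction runs many copies of one NP-hard instance side by side. Each constraint is represented by a cluster of candidates, and each copy by a halfspace. When a copy violates a constraint, the scores change on the part of the cluster that lies in its halfspace. We first choose the shape of the clusters so that the violations of different copies cannot cancel. We then state what the reduction needs from an election, and finally construct such an election.

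\subsection{A Test Set for Halfspaces}
Let $J=[q]\times[q]^{d-1}$. For $j=(\tau,y)\in J$ and $p=(h,w)\in\R\times\R^{d-1}$, let
\[
\varphi_j(p)=h+w\cdot y-\tau,\qquad H_j=\{p:\varphi_j(p)>0\}.
\]
The next lemma is a form of Alexander's lower bound~\cite{A} that uses only linearly many test points.

\begin{lemma}\label{lem:test}
In time $\poly(q)$ one can construct a set $\Pi\subset\R^d$ with the following properties.
\begin{enumerate}
\item[(a)] $q^d\le|\Pi|=O(q^d)$. The coordinates are $O(q)$ in absolute value and have a common denominator bounded by $\poly(q)$.
\item[(b)] $\varphi_j(p)\ne0$ for all $j\in J$ and $p\in\Pi$. For each integer vector $y$, the values $h+w\cdot y$ with $(h,w)\in\Pi$ are distinct.
\item[(c)] For every $\chi\in\R^J$, we have $\max_{p\in\Pi}\big|\sum_{j:\,p\in H_j}\chi_j\big|=\Omega(\|\chi\|/\sqrt q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D(p)=\sum_{j:\,p\in H_j}\chi_j$ and $u_j(w)=\tau-w\cdot y$. Define
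\[
F(h,w)=D(h+\tfrac12,w)-D(h,w)=\sum_j\chi_j\mathbf 1[u_j(w)-\tfrac12<h\le u_j(w)],
\]
and let $\Phi(w)=\int_\R F(h,w)^2\,dh$. By Plancherel's theorem,
\[
\Phi(w)=\int_\R\Big(\frac{\sin(\pi\xi/2)}{\pi\xi}\Big)^2\Big|\sum_{(\tau,y)\in J}\chi_{\tau,y}\,e^{-2\pi i(\xi\tau-\xi w\cdot y)}\Big|^2d\xi .
\]
Keep only $\xi\in[\frac12,\frac32]$, where the first factor is at least $2/(9\pi^2)$. Average over $w\in[0,2]^{d-1}$. The vector $\xi w$ is then uniform on a cube that contains $[0,1]^{d-1}$ and has volume at most $3^{d-1}$. As functions of $(\xi,\xi w)$, the exponentials are orthonormal on $[\frac12,\frac32]\times[0,1]^{d-1}$. So the average of $\Phi$ is at least $\gamma\|\chi\|^2$, where $\gamma=2\cdot3^{1-d}/(9\pi^2)$.

We next discretize. Take an even integer $Q=O(q^{d+1})$ with $Q\ge2dq^{d+1}/\gamma$. We have
\[
\Phi(w)=\sum_{j,j'}\chi_j\chi_{j'}\max\big(0,\tfrac12-|u_j(w)-u_{j'}(w)|\big).
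\]
Rounding $w$ down to multiples of $1/Q$ thus changes $\Phi$ by at most $(dq/Q)\|\chi\|_1^2\le\gamma\|\chi\|^2/2$. For rounded $w$, the function $F(\cdot,w)$ is constant between consecutive multiples of $1/Q$ and vanishes outside $[-2dq,q]$. Hence the mean of $F^2$ is $\Omega(\|\chi\|^2/q)$ on the grid
\[
\Gamma=\Big(\tfrac1Q(\Z+\tfrac12)\cap[-2dq,q]\Big)\times\Big(\tfrac1Q\Z\cap[0,2)\Big)^{d-1}.
\]

To thin out the grid, we use the theorem of Batson, Spielman and Srivastava~\cite[Theorem~3.1]{BSS}. Given vectors $v_g\in\R^k$, one can find in deterministic polynomial time weights $\omega_g\ge0$, at most $4k$ of them nonzero, such that
\[
\sum_g\ip{v_g,x}^2\le\sum_g\omega_g\ip{v_g,x}^2\le9\sum_g\ip{v_g,x}^2\qquad\text{for all }x\in\R^k.
\]
For $g\in\Gamma$ write $F(g)=\ip{f_g,\chi}$, and apply the theorem to $v_g=(1,f_g)\in\R^{1+q^d}$. Let $\Gamma'$ be the support of $\omega$; it does not depend on $\chi$. Taking $x=(1,0)$ gives $\sum_g\omega_g\le9|\Gamma|$. Taking $x=(0,\chi)$ then gives $\max_{g\in\Gamma'}F(g)^2=\Omega(\|\chi\|^2/q)$. So $\Pi=\Gamma'\cup(\Gamma'+(\frac12,0))$ satisfies (c). In particular $\chi\mapsto D|_\Pi$ is injective, which shows that $|\Pi|\ge q^d$.

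For integer $y$, all values $h+w\cdot y$ on $\Pi$ lie in $\frac1Q(\Z+\frac12)$. Add $i/(4Q|\Pi|)$ to the first coordinate of the $i$th point. This changes no membership in any $H_j$ and gives (b).
\end{proof}

\subsection{From Triangle Partitions to Elections}\label{sec:red}
Deciding whether the edges of a tripartite graph $G$ can be partitioned into triangles is NP-complete~\cite{C}. Let $U_1,U_2,U_3$ be the vertex classes, and let $E_i$ be the set of edges that avoid $U_i$. Let $\nu$ be the number of triangles; we regard a triangle as a set of three edges. We may assume that $|E_1|=|E_2|=|E_3|=N$ and that every vertex and edge lies in a triangle, so $N\le\nu$. By taking disjoint copies, we may also assume that $\nu$ exceeds any given constant. From now on, $\poly$ denotes a polynomial in $\nu$ and $q$.

We will build elections, under Borda or AV, with a \emph{test candidate} $(e,p)$ for every edge $e$ and every $p\in\Pi$. The test candidates and $c^*$ are the \emph{main} candidates. For every triangle $t$ and every $j\in J$ there is a voter $v_{t,j}$, whose box is a segment parallel to the first axis. We require the following for some positive integer $K$.
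\begin{enumerate}
\item[(R1)] When $v_{t,j}$ moves from the midpoint to the left end of its segment, the candidates $(e,p)$ with $e\in t\setminus E_3$ and $p\in H_j$ lose $K$ points each. When it moves from the midpoint to the right end, those with $e\in t\cap E_3$ and $p\in H_j$ lose $K$ points each. In both cases the other test candidates keep their points.
\item[(R2)] Anywhere on the left (right) half of its segment, $v_{t,j}$ gives every test candidate at least as many points as at the left (right) end. It gives $c^*$ the same number of points everywhere.
\item[(R3)] Every main candidate $g$ has a \emph{booster}. This is a set of at most two voters with known positions that gives, for some $\beta$, exactly $\beta+1$ points to $g$, exactly $\beta$ to every other main candidate, and at most $\beta$ to every remaining candidate.
\item[(R4)] $m=O(\nu q^d)$, and $K$ points amount to $\Omega(1/\nu)$ votes.
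\end{enumerate}

\begin{lemma}\label{lem:red}
Given such an election, one can add $\poly$ many boosters so that the following holds. If $G$ has a triangle partition, then $\opt\ge0$. Otherwise $\opt\le-\Omega(m^\alpha/\nu^3)$.
\end{lemma}
\begin{proof}
We count scores in points. Suppose first that every $v_{t,j}$ is at an end of its segment, with $z_{t,j}=1$ for the left end and $z_{t,j}=0$ for the right end. Define
\[
\chi^e_j=\sum_{t\ni e}z_{t,j}-1,\qquad D_e(p)=\sum_{j:\,p\in H_j}\chi^e_j .
\]
By (R1), these voters give $(e,p)$ a total of $r(e,p)-KD_e(p)$ points if $e\notin E_3$, and $r(e,p)+KD_e(p)$ points if $e\in E_3$. Here $r(e,p)$ does not depend on $z$. It is the total from the midpoints minus $Kk_e|\{j:p\in H_j\}|$, where $k_e=1$ for $e\notin E_3$ and $k_e=|\{t:e\in t\}|-1$ for $e\in E_3$. Let $r(c^*)$ be the total that they give to $c^*$.

The number $B=\nu q^dm$ bounds from above every $r(g)$, and also the total that these voters can give to any candidate. Add $B-r(g)$ copies of the booster of each main candidate $g$. Now only test candidates can beat $c^*$, and the lead of $(e,p)$ over $c^*$ is
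\begin{equation}\label{eq:lead}
-KD_e(p)\ \text{ if }e\in E_1\cup E_2,\qquad KD_e(p)\ \text{ if }e\in E_3 .
\end{equation}
If $G$ has a triangle partition, set $z_{t,j}=1$ exactly for its triangles $t$. All $D_e$ vanish, so $c^*$ wins.

Now suppose that $G$ has no triangle partition, and consider any completion. Let $K\Delta$ be the largest lead of a rival over $c^*$. By (R2), we can move every $v_{t,j}$ to an end so that all values in~\eqref{eq:lead} are at most $K\Delta$. Each triangle has exactly one edge in each class. Hence $S(p)=\sum_{e\in E_i}D_e(p)$ is the same for $i=1,2,3$. The class $E_1$ gives $S(p)\ge-N\Delta$, and the class $E_3$ gives $S(p)\le N\Delta$. Within each class, the $N$ terms $D_e(p)$ are all at least $-\Delta$ or all at most $\Delta$. It follows that
\[
|D_e(p)|\le2N\Delta\qquad\text{for all $e$ and $p$.}
\]
For each $j$, the triangles with $z_{t,j}=1$ do not form a partition, so some $\chi^e_j$ is a nonzero integer. Therefore some edge $e$ has $\|\chi^e\|^2\ge q^d/(3N)$. Lemma~\ref{lem:test}(c) gives $\Delta=\Omega(q^{(d-1)/2}\nu^{-3/2})$. By (R4) we have $q^{(d-1)/2}=(q^d)^\alpha=\Omega(m^\alpha\nu^{-1/2})$, so $K\Delta$ points amount to $\Omega(m^\alpha/\nu^3)$ votes.
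\end{proof}

Choose $q=\nu^{\lceil4/\varepsilon\rceil}$. Since $m\ge|\Pi|\ge q$, we have $m^\varepsilon\ge\nu^4$, so the gap in Lemma~\ref{lem:red} exceeds $m^{\alpha-\varepsilon}$ for large $\nu$. It remains to construct, in time $\poly$, an election that satisfies (R1)--(R4).

\subsection{The Construction for Borda}
\begin{proof}[Proof of Theorem~\ref{thm:borda}]
The idea is to let a cluster overtake a tightly packed group of $K=q^d$ dummy candidates that lies on the opposite side of the voter.

\emph{Candidates.}
All candidates but two form the \emph{core}. A core candidate is specified by a triple $(\sigma,\eta,w)$ with $\sigma\in\{-1,1\}$, and is placed at $(\sigma(1+\lambda\eta),-\lambda w)\in\R\times\R^{d-1}$. The small number $\lambda>0$ is fixed below. The squared distance from this candidate to a voter at $(\lambda\xi,y)$ is
\begin{equation}\label{eq:dist}
1+\|y\|^2+2\lambda(\eta+w\cdot y-\sigma\xi)+\lambda^2\big((\eta-\sigma\xi)^2+\|w\|^2\big).
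\end{equation}
We call $\eta+w\cdot y-\sigma\xi$ the \emph{value} of the candidate for that voter.

Let $L=\poly$ be an integer with $L>q$ and $L>|h+w\cdot y|+1$ for all $(h,w)\in\Pi$ and $y\in\{0,\dots,q\}^{d-1}$. Take $\zeta=1/\poly$ such that $K\zeta$ is smaller than $1$ and than every $|\varphi_j(p)|$ with $p\in\Pi$. Number the triangles $t=1,\dots,\nu$ and the edges $e=1,\dots,3N$. Put $\xi_t=2Lt$ and $a_e=20L\nu e$. Let $\sigma_e=1$ for $e\notin E_3$ and $\sigma_e=-1$ for $e\in E_3$. The core consists of:
\begin{itemize}
\item the candidate $c^*$, with triple $(1,0,0)$;
\item the test candidates $(e,p)$, with triple $(\sigma_e,a_e+h,w)$ for $p=(h,w)$;
\item for each triangle $t$ and each $e\in t$, a group $Z_{t,e}$ of $K$ candidates, with triples $(-\sigma_e,\ a_e+L-2\sigma_e\xi_t+i\zeta,\ 0)$ for $i\in[K]$.
\end{itemize}
The two remaining \emph{outer} candidates are at $(\pm R,0,\dots,0)$ for a large $R$, also fixed below. We have $m=3N|\Pi|+3\nu K+3=O(\nu q^d)$, and one vote is $m-1$ points. So (R4) holds.

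\emph{Uncertain voters.}
For $j=(\tau,y)$, the voter $v_{t,j}$ ranges over the points $(\lambda\xi,y)$ with $|\xi-\xi_t|\le(L-\tau)/2$. We first compare values along this segment. The test candidates and groups of an edge $e$ have values within $9L\nu$ of $a_e$, and $c^*$ has a value within $9L\nu$ of $0$. So $c^*$ has the smallest value, and candidates of different edges never change order. Neither do two test candidates of the same edge, by Lemma~\ref{lem:test}(b). Finally, $(e,p)$ has a smaller value than the $i$th member of $Z_{t',e}$ exactly when
\begin{equation}\label{eq:pass}
h+w\cdot y<L+2\sigma_e(\xi-\xi_{t'})+i\zeta .
\end{equation}
If $t'\ne t$, then $|\xi-\xi_{t'}|\ge3L/2$, and the outcome is the same along the whole segment. Let $t'=t$. At the end $\xi=\xi_t-\sigma_e(L-\tau)/2$, the right-hand side is $\tau+i\zeta$, so~\eqref{eq:pass} fails exactly when $p\in H_j$. This is the left end if $e\notin E_3$ and the right end if $e\in E_3$. At the midpoint and at the other end, the right-hand side exceeds $L$, so~\eqref{eq:pass} holds for all $p$.

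At the two ends and the midpoint, the value of a main candidate differs from that of every other core candidate by at least $1/\poly$. Choose $\lambda=1/\poly$ so small that the last term of~\eqref{eq:dist} affects none of these comparisons. For large $R$, these voters rank the outer candidates last. This proves (R1).

A main candidate that is strictly closer than another candidate at an end is also strictly closer at the midpoint. The positions from which it is strictly closer form a halfspace, so it stays ahead on that half of the segment. In particular, $c^*$ is always first. This proves (R2).

\emph{Boosters.}
The first coordinates of the core candidates are distinct, and differ by at least some $\delta=1/\poly$. For small $\lambda$, the core lies in a ball of radius $2$ around the origin. Let the main candidate $g$ have first coordinate $a$. Place two voters on the first axis, at $(R+a-\delta/2)/2$ and $(-R+a+\delta/2)/2$. Their distances to a core candidate equal the differences in the first coordinate, up to $O(1/R)$. Take $R=\poly$ large enough.

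The first voter then ranks the core by decreasing first coordinate, with the right outer candidate directly after $g$ and the left outer candidate last. The second voter ranks the core in the reverse order, with the left outer candidate directly after $g$ and the right outer candidate last. Together they give $m+1$ points to $g$, exactly $m$ to every other core candidate, and at most $m-2$ to each outer candidate. This proves (R3), and Lemma~\ref{lem:red} gives the claimed hardness.

Membership of $\PW{d}$ in NP follows by guessing a ballot from each $B_j$.
\end{proof}

\section{Hardness for Approval Voting}
On the line, $\PW{1}$ is NP-complete for AV~\cite{IIBSK}, and margins are integers. So Theorem~\ref{thm:alg} has the right exponent there. We now show the same in higher dimensions.

\begin{theorem}\label{thm:av}
Fix $d\ge2$ and $\varepsilon>0$. Under AV, it is NP-hard to distinguish $\opt\ge0$ from $\opt<-m^{\alpha-\varepsilon}$, even if the voters are uncertain only about the first issue.
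\end{theorem}
\begin{proof}
We satisfy (R1)--(R4) with $K=1$. Each edge becomes a point, and each triangle becomes a sphere through the points of its three edges.

\emph{Points and spheres.}
Let $u_1=(1,1)$, $u_2=(1,-1)$ and $u_3=(-1,1)$, padded with zeros to $\R^d$. Label the vertices of $G$ with distinct integers in $[R_0+1,R_0+3\nu]$, for a large $R_0=\poly$. For a triangle $t$ whose vertex in $U_k$ has label $\ell_k$, set $R_t=\ell_1+\ell_2+\ell_3$ and $x_t=-\sum_k\ell_ku_k$. If $e$ is the edge of $t$ in $E_i$, then the point
\[
A_e=x_t+R_tu_i=\sum_{k\ne i}\ell_k(u_i-u_k)
\]
depends only on $e$. The two vectors $u_i-u_k$ are independent, and the three edge classes land in different quadrants. So distinct edges have distinct points.

For any other edge $e'\in E_i$ we have $A_{e'}=A_e+\xi$, where $\xi\ne0$ is an integer vector of norm $O(\nu)$. Then
\begin{equation}\label{eq:power}
\|A_{e'}-x_t\|^2-2R_t^2=2R_t\,u_i\cdot\xi+\|\xi\|^2 .
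\end{equation}
This is a nonzero integer once $R_0$ is so large that $2R_t>\|\xi\|^2$.

\emph{Candidates and voters.}
We use two small numbers $\delta$ and $\lambda$. Split vectors in $\R^{d-1}$ as $w=(w_1,w')$ and $y=(y_1,y')$. For $e\in E_i$ with $u_i=(\sigma,\sigma')$, and $p=(h,w)\in\Pi$, place the test candidate $(e,p)$ at
\[
A_e+\lambda\big(\sigma w_1,\ \sigma'(\delta h-w_1),\ w'\big).
\]
The only other candidate is $c^*$, which is placed out of reach of all the $v_{t,j}$. For $j=(\tau,y)$, the voter $v_{t,j}$ ranges over the points $x(\theta)=x_t-\delta R_t(\theta y_1,0,y')$ with $\theta\in[-1,1]$. The left end is $\theta=1$. Its radius $\rho$ is given by
\[
\rho^2=R_t^2\big((1+\delta y_1)^2+1+\delta^2\|y'\|^2\big)+2\lambda\delta R_t\tau .
\]

Let $f(\theta)$ be the squared distance from $x(\theta)$ to $(e,p)$, minus $\rho^2$. If $e\notin t$, then $f(\theta)$ is within $(\delta+\lambda)\poly$ of the nonzero integer in~\eqref{eq:power}, taken for the edge $e$. If $e\in t$, then $A_e-x(\theta)=R_t(\sigma+\delta\theta y_1,\sigma',\delta y')$. Expanding the square gives
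\[
|f(\sigma)-2\lambda\delta R_t\varphi_j(p)|\le\lambda^2\poly,\qquad f(0),\,f(-\sigma)\le-2\delta R_t^2+\lambda\,\poly .
\]
Choose first $\delta=1/\poly$ and then $\lambda=1/\poly$ small enough. The approval of a candidate with $e\notin t$ is then the same along the whole segment. A candidate with $e\in t$ is approved at $\theta=0$ and at $\theta=-\sigma$. At $\theta=\sigma$ it is disapproved exactly when $p\in H_j$. All these comparisons have slack $1/\poly$, so we may round $\rho$ to a rational number. Since $\sigma=-1$ exactly for $e\in E_3$, this proves (R1).

A candidate approved at an end is also approved at the midpoint. The positions from which it is approved form a ball, so it is approved in between. This proves (R2). A booster is a single voter of radius zero at the position of the candidate, which gives (R3). Finally, $m=3N|\Pi|+1$ and one point is one vote, so (R4) holds. Lemma~\ref{lem:red} completes the proof.
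\end{proof}

\section{Conclusions}
For scoring rules as a class, and for approval voting, the optimal exponent of the error in the possible-winner margin is $\frac12-\frac1{2d}$, unless $\mathrm P=\mathrm{NP}$. Geometry therefore helps for every scoring rule, by an amount that decreases with each additional issue. Borda is, in this sense, a hardest scoring rule in every dimension.

The bounds still differ by a factor of $m^\varepsilon$. Under the Exponential Time Hypothesis this factor shrinks to a polylogarithm. To see this, obtain $G$ from a 3-CNF formula on $k$ variables and take $q=2^{\lceil\sqrt k\rceil}$. The election has size $2^{O(\sqrt k)}$, and $\nu=(\log m)^{O(1)}$. By Lemma~\ref{lem:red}, there is then a constant $\kappa$ such that no polynomial-time algorithm has error $m^\alpha/(\log m)^\kappa$, in the settings of Theorems~\ref{thm:borda} and~\ref{thm:av}. We do not know whether error $o(m^\alpha)$ is achievable.

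Our lower bounds do not determine the exponent of every individual rule. Plurality is solvable exactly~\cite{IIBSK}, and $\lfloor m/2\rfloor$-approval in the plane is a natural next case. It would also be interesting to find the corresponding exponents for rules that are not positional.

\end{document}
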